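\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\let\geq\geqslant
\let\leq\leqslant

\DeclareMathOperator\sign{sign}
\DeclareMathOperator\ext{ext}
\DeclareMathOperator\prob{prob}
\DeclareMathOperator\per{per}
\newcommand\sharpP{\#\mathsf{P}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{Divided Symmetrization beyond Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrov proved that the divided symmetrization of a monomial of degree $n-1$ along a tree on $n$ vertices is, up to sign, a number of permutations. We extend his formula to all graphs and all degrees, and determine when its cancellations can be removed, assuming that the polynomial hierarchy does not collapse. For monomials whose degree is the number of edges, a class of graphs closed under topological minors admits a cancellation-free formula, in the sense of $\sharpP$, if and only if it has bounded treewidth. For arbitrary degrees, a class closed under subgraphs admits one if and only if its members other than matchings have bounded vertex cover number. In particular, there is no such formula for the coefficients of Postnikov's divided symmetrization along a path.
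\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $V=\{1,\dots,n\}$. Write each edge as an ordered pair $(u,v)$, and call this its \emph{reference direction}. The divided symmetrization of a polynomial $f$ along $G$ is
$$
DS_G(f)=\sum_{\pi\in S_n}\frac{f(x_{\pi(1)},\dots,x_{\pi(n)})}{\prod_{(u,v)\in E}(x_{\pi(u)}-x_{\pi(v)})}.
$$
The usual convention is $u<v$. Reversing an edge only changes the sign, so we choose the directions as convenient. The function $DS_G(f)$ is a symmetric polynomial, since its product with the Vandermonde determinant is an antisymmetric polynomial. For $a,b\in\mathbb Z_{\geq0}^n$ put $|a|=\sum a_v$ and
$$
D_G(a,b)=[x^b]\,DS_G(x^a).
$$
This coefficient vanishes unless $|b|=|a|-|E|$. If $|a|=|E|$, then $DS_G(x^a)$ is the constant $D_G(a,0)$.

Postnikov \cite[Section 3]{P} evaluated this constant for a path, and Petrov \cite[Theorem 2]{Pe} did so for every tree. In both cases it equals a sign times the number of permutations obeying one inequality for each edge. For the path, further evaluations are in \cite{A,NT}; higher degrees are treated in \cite[Theorem 4.3]{P} for dominant monomials, and by Nadeau, Spink and Tewari \cite[Section 9]{NST} through a factorization of the operator. For graphs containing a Hamiltonian path, Ince \cite{I} found the Schur expansion for one special monomial attached to each graph.

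Theorem~\ref{flow} below gives $D_G(a,b)$ for all $G,a,b$, and contains Petrov's theorem as a case with a single term. In general, however, it is a signed sum. One would like to have a formula of the shape ``sign times a number of objects'' for all graphs and all degrees. Most of this paper is devoted to finding out how much of that is true.

We use the notion of combinatorial interpretation of Ikenmeyer, Pak and Panova \cite{IPP}. An integer function has a \emph{cancellation-free formula} on a set of inputs if its absolute value agrees there with a function in $\sharpP$. That is, the absolute value counts objects of polynomial size which can be recognized in polynomial time. Exponents are always written in unary. Petrov's formula is cancellation-free in this sense, and every function computable in polynomial time has such a formula. Provided that the polynomial hierarchy does not collapse, we obtain two classifications.

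\begin{itemize}
\item On a class of graphs closed under topological minors, the constants $DS_G(x^a)$, $|a|=|E|$, have a cancellation-free formula if and only if the treewidth is bounded (Corollary~\ref{first}). The obstruction is the class of planar graphs of maximum degree at most $3$.
\item On a class closed under subgraphs, the coefficients $D_G(a,b)$ have a cancellation-free formula if and only if the graphs in the class having a vertex of degree at least $2$ have bounded vertex cover number (Corollary~\ref{second}). They have none on the class of paths (Theorem~\ref{path}).
\end{itemize}

The positive halves are unconditional; apart from the case of matchings, they are polynomial time algorithms rather than bijective rules. The negative halves need some assumption, because Theorem~\ref{flow} expresses $D_G(a,b)$ as a difference of two $\sharpP$ functions.

\section{Graph}

\begin{definition}
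Let $O$ be an orientation of $G$. Its sign, $\sign(O)$, is $-1$ raised to the number of edges directed against the reference direction. Let $\ext(O)$ be the number of $\pi\in S_n$ such that $\pi(u)>\pi(v)$ whenever $u\to v$ in $O$. For $c\in\mathbb Z^V$, a \emph{$c$-flow} on $O$ is a function $k\colon E\to\mathbb Z_{\geq0}$ with
\begin{equation}\label{vertex}
c_v=\sum_{e\text{ leaves }v}(k_e+1)-\sum_{e\text{ enters }v}k_e\qquad\text{for all }v\in V.
\end{equation}
For acyclic $O$, denote the number of $c$-flows by $K_O(c)$, and put
$$
\Phi_G(c)=\sum_{O\text{ acyclic}}\sign(O)\ext(O)K_O(c).
$$
\end{definition}

Thus $K_O$ is a shifted Kostant partition function. Summing \eqref{vertex} over a set $S\subset V$ spanning $|E(S)|$ edges gives
\begin{equation}\label{cut}
\sum_{v\in S}c_v-|E(S)|=\sum_{e\text{ leaves }S}(k_e+1)-\sum_{e\text{ enters }S}k_e.
\end{equation}
If $O$ is acyclic, every edge leaves some set which no edge enters. Hence
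\begin{equation}\label{bound}
k_e<\|c\|:=\sum_v|c_v|,
\end{equation}
and $K_O(c)$ is finite. Also, \eqref{cut} shows that $c$ alone determines the direction of a bridge and the flow on it.

For an injective function $U\colon V\to\mathbb R$, for example a permutation, let $O_U$ be the orientation in which every edge points to its end with the smaller value of $U$.

\begin{theorem}\label{flow}
For every graph $G$ and all $a,b\in\mathbb Z_{\geq0}^n$,
\begin{equation}\label{main}
D_G(a,b)=\sum_{\pi\in S_n}\sign(O_\pi)K_{O_\pi}(a-b\circ\pi)
=\frac1{|S_nb|}\sum_{\beta\in S_nb}\Phi_G(a-\beta),
\end{equation}
where $S_nb$ is the set of rearrangements of $b$. In particular, $DS_G(x^a)=\Phi_G(a)$ when $|a|=|E|$.
\end{theorem}

\begin{proof}
As Postnikov does for the path, expand every summand into a Laurent series. We work in the field $\mathbb Q((x_n))\dots((x_1))$, where
$$
\frac1{x_i-x_j}=\sum_{k\geq0}x_i^{-k-1}x_j^k\qquad\text{for }i>j.
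$$
In the summand indexed by $\pi$, the edges directed against the reference direction in $O_\pi$ contribute $\sign(O_\pi)$. Choosing the term number $k_e$ for each edge $e$, we get $x_{\pi(v)}$ with exponent $a_v$ minus the right side of \eqref{vertex}. This proves the first equality.

By symmetry, $D_G(a,b)$ does not change when $b$ is rearranged. Average the first equality over all rearrangements. For fixed $\pi$ the vector $b\circ\pi$ becomes uniform on $S_nb$, and each $O$ equals $O_\pi$ for exactly $\ext(O)$ permutations.
\end{proof}

\begin{corollary}\label{single}
Let $O$ be any orientation of $G$, and let $a\in\mathbb Z_{\geq0}^n$ admit an $a$-flow on $O$ which is zero on all edges except possibly the bridges. Then $DS_G(x^a)=\sign(O)\ext(O)$.
\end{corollary}

\begin{proof}
Let $k$ be the given flow, and let $k'$ be an $a$-flow on an acyclic orientation $O'$. It suffices to show that $(O',k')=(O,k)$; note that $\ext(O)=0$ if $O$ has a cycle. By \eqref{cut} the two pairs agree on the bridges. Delete the bridges and subtract their contributions from $a$. Now $a$ is the outdegree vector of $O$. Choose an injective $U$ with $O'=O_U$. Computing $\sum U_va_v$ from both flows, we get
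$$
\sum_{u\to v\text{ in }O}U_u=\sum_{u\to v\text{ in }O'}\bigl(\max(U_u,U_v)+k'_{uv}|U_u-U_v|\bigr).
$$
This forces $k'=0$ and $O=O'$.
\end{proof}

In a tree every edge is a bridge, and for each $a$ with $|a|=n-1$ the equations \eqref{cut} define a pair $(O,k)$ satisfying \eqref{vertex}. So Corollary~\ref{single} contains Petrov's theorem. His regular edges are those which keep their reference direction, and his acceptable permutations are our $\pi$ with the order of values reversed. Cancellations start with the triangle: for $a=(3,0,0)$ there are two terms of opposite signs.

We shall also use the probabilistic form of $\Phi_G$. If the $U_v$ are independent and uniform on $[0,1]$, then
\begin{equation}\label{random}
\Phi_G(c)=n!\;\mathbb E\bigl[\sign(O_U)K_{O_U}(c)\bigr].
\end{equation}

\section{Small treewidth}

\begin{theorem}\label{tw}
Fix $w$ and $r$. If $G$ has treewidth at most $w$ and the entries of $b$ take at most $r$ distinct values, then $D_G(a,b)$ is computable in polynomial time.
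\end{theorem}

This covers the case $|a|=|E|$, and also all coefficients of $DS_G(x^a)$ when $|a|-|E|$ is bounded.

\begin{proof}
We replace permutations by colourings, as in the theory of order polynomials \cite[Section 3.15]{St}. Given $\gamma\colon V\to\{1,\dots,q\}$, order the vertices lexicographically by $(\gamma(v),v)$, and let $O_\gamma$ be the corresponding orientation. Put
$$
P(q)=\sum_{\beta\in S_nb}\ \sum_\gamma\sign(O_\gamma)K_{O_\gamma}(a-\beta).
$$
An ordering $v_1,\dots,v_n$ with $d$ descents arises from $\binom{q+n-1-d}{n}$ colourings. For $q\geq0$ this is a polynomial in $q$ whose $n$-th difference is $1$. Therefore
$$
\sum_{q=0}^n(-1)^{n-q}\binom nqP(q)=\sum_{\beta\in S_nb}\Phi_G(a-\beta)=|S_nb|\,D_G(a,b).
$$

It remains to compute $P(q)$ for $q\leq n$. Take a nice tree decomposition of bounded width, in which edges are introduced one at a time \cite[Chapter 7]{C}. At each node, keep the signed number of partial choices of colours and flows with the following data prescribed:
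\begin{itemize}
\item the colours of the vertices in the bag;
\item for each of these vertices, the contribution of the edges already introduced to the right side of \eqref{vertex};
\item for each of the $r$ values, the number of forgotten vertices $v$ at which $\beta_v$ takes this value.
\end{itemize}
When an edge is introduced, the colours determine its direction and sign, and we sum over its flow, which is less than $|a|+|b|$ by \eqref{bound}. When $v$ is forgotten, \eqref{vertex} determines $\beta_v$, which must be one of the $r$ values. At a join node the colours must agree and the other data add. At the root we read the entry having the multiplicities of $b$. The tables have polynomially many entries, each of polynomial length.
\end{proof}

Under a stronger condition on the graph, no restriction on $b$ is needed.

\begin{theorem}\label{cover}
Fix $p$. If $G$ has a vertex cover of size at most $p$, then $D_G(a,b)$ is computable in polynomial time for all $a$ and $b$.
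\end{theorem}

\begin{proof}
Find such a cover $C$, and direct the edges between $V\setminus C$ and $C$ towards $C$. Use the expansions from the proof of Theorem~\ref{flow}. There are at most $n^p$ choices for $\pi|_C$. Fix one and write $y_u=x_{\pi(u)}$ for $u\in C$.

For $v\notin C$ with neighbourhood $N\subset C$, and for $j\notin\pi(C)$, let $M_{vj}$ be the coefficient of $x_j^{b_j}$ in $x_j^{a_v}/\prod_{u\in N}(x_j-y_u)$. If $N$ is empty, then $M_{vj}=\one[a_v=b_j]$. Otherwise partial fractions give
\begin{equation}\label{entry}
M_{vj}=\sum_{u\in N}\frac{y_u^{a_v-1}\,y_u^{-b_j}}{\prod_{u'\in N\setminus u}(y_u-y_{u'})}
\Bigl(\one[a_v>b_j,\ j>\pi(u)]-\one[a_v\leq b_j,\ j<\pi(u)]\Bigr).
\end{equation}
The contribution of $\pi|_C$ to $D_G(a,b)$ is the coefficient of $\prod y_u^{b_{\pi(u)}}$ in
\begin{equation}\label{perm}
\per(M)\prod_{u\in C}y_u^{a_u}\prod_{(u,u')\in E(C)}(y_u-y_{u'})^{-1}.
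\end{equation}

To compute the permanent, list the rows and columns in one sequence, in increasing order of their values $a_v$ and $b_j$, with rows first in case of a tie. After substituting \eqref{entry}, a term of the permanent is a pairing of rows with columns in which each pair has a label. The label is $(u,+)$ or $(u,-)$ according to the term taken from \eqref{entry}, or $0$ for an isolated vertex. The weight of a labelled pair is a factor depending on the row and the label times a factor depending on the column and the label. The remaining conditions are that the column comes first for $(u,+)$, that the row comes first for $(u,-)$, and that the two values are equal for $0$.

Now scan the sequence, remembering for each of the at most $2p+1$ labels how many pairs are open. Each element either opens a pair or closes one, as its kind and the label dictate. In the latter case the weight is also multiplied by the number of open pairs with that label. No pair labelled $0$ may be open when the value increases, and no pair at all at the end. There are at most $(n+1)^{2p+1}$ states.

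If every row is first multiplied by $\prod_{u<u'}(y_u-y_{u'})$, the scan only handles Laurent polynomials in at most $p$ variables, with polynomially bounded exponents and coefficients of polynomial length. So \eqref{perm} is such a polynomial divided by powers of at most $\binom p2$ differences. Expand these powers by the binomial series. By the argument for \eqref{bound}, only polynomially many terms affect the required coefficient.
\end{proof}

\section{Planar graph}

For a formula $F$ in 3-CNF with variables $\xi_1,\xi_2,\dots$, put
$$
\Delta(F)=\sum_{\xi\text{ satisfies }F}(-1)^{\xi_1}.
$$
By the parsimonious Cook--Levin reduction, the difference of any two $\sharpP$ functions equals $\Delta(F)$ for a formula $F$ computable in polynomial time. The variable $\xi_1$ selects which of the two functions is counted.

The next lemma is an approximate version of the argument used for symmetric group characters in \cite{IPP}. It rests on two theorems. By Stockmeyer \cite{S}, a $\sharpP$ function can be approximated within a factor of $3/2$ in polynomial time with a $\Sigma_2^p$ oracle. By Toda \cite{To}, the polynomial hierarchy is contained in $\mathsf P^{\sharpP}$.

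\begin{lemma}\label{collapse}
Let $f$ be an integer function. Suppose that from $F$ one can compute in polynomial time an input $I$ and a rational $T>0$ such that
$$
|f(I)-\kappa\Delta(F)|\leq T\qquad\text{for some real }\kappa\geq4T.
$$
Then $f$ is $\sharpP$-hard under Turing reductions. If $f$ has a cancellation-free formula, then the polynomial hierarchy collapses to $\Sigma_3^p$.
\end{lemma}

\begin{proof}
If $\Delta(F)=0$, then $|f(I)|\leq T$. Otherwise $|f(I)|\geq3T$, and $f(I)$ has the sign of $\Delta(F)$. So an oracle for $f$ lets us compare any $\sharpP$ function with a given integer, and hence compute it by binary search.

If $|f|$ is given by a $\sharpP$ function, Stockmeyer's theorem lets us decide whether $\Delta(F)=0$ in $\mathsf P^{\Sigma_2^p}$. A nondeterministic machine can guess the answers to $\sharpP$ queries and verify them by this test. Thus $\mathsf P^{\sharpP}\subset\Sigma_3^p$, and Toda's theorem applies.
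\end{proof}

\begin{definition}
A \emph{network} $N$ is a loopless directed multigraph in which every edge has integer parameters $(l_e,m_e,r_e)$, with $l_e\leq m_e\leq r_e$ and $l_e\leq0\leq r_e$. A \emph{circulation} assigns integers $t_e\in[l_e,r_e]$ to the edges so that inflow equals outflow at each vertex. Its sign is $-1$ raised to the number of edges with $t_e>m_e$. The sum of the signs of all circulations is denoted by $Z(N)$.
\end{definition}

\begin{lemma}\label{network}
From $F$ one can construct in polynomial time a planar network $N$ of maximum degree at most $3$, with polynomially bounded parameters, such that $Z(N)=\Delta(F)$.
\end{lemma}

\begin{proof}
Add to $F$ the clauses $\xi_i\vee\neg\xi_i$. Form a graph $H$ whose vertices are the literals and the clauses. Join each literal to its negation and to the clauses containing it. Give weight $\varepsilon=-1$ to the clauses and to the literal $\xi_1$, and weight $\varepsilon=1$ to the other literals. Then
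\begin{equation}\label{indep}
\Delta(F)=\sum_{J\text{ independent in }H}\ \prod_{i\in J}\varepsilon_i.
\end{equation}
Indeed, once the literals in $J$ are chosen, every clause containing none of them contributes a factor $1-1$.

Number the vertices of $H$ by $1,2,\dots$. Draw a line for each of them, in general position and directed from left to right. Adding the point at infinity, we obtain a directed graph on the sphere. We modify it in three steps.

First, stretch the crossing of lines $i$ and $j$ into an edge, whose tail receives the two incoming segments and whose head emits the two outgoing ones. Its parameters are $(0,r,r)$, where $r=i+j-1$ if $i$ and $j$ are adjacent in $H$, and $r=i+j$ otherwise. If necessary, subdivide one segment of line $i$, so that the number of its segments is odd exactly when $\varepsilon_i=-1$.

Second, replace each segment of line $i$ by two parallel edges with parameters $(0,i-1,i-1)$ and $(0,0,1)$. Since
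$$
(1+z+\dots+z^{i-1})(1-z)=1-z^i,
$$
after cancellation such a segment carries either $0$, with weight $1$, or $i$, with weight $-1$. The numbers $0,i,j,i+j$ are distinct for $i\neq j$, so each line carries the same amount before and after a crossing. Conservation at infinity is then automatic. The lines carrying a nonzero amount form an arbitrary independent set of $H$, and line $i$ contributes $\varepsilon_i$. So the signed number of circulations is \eqref{indep}.

Third, replace each vertex of degree greater than $3$ by a path, whose vertices receive one old edge each, in their cyclic order. Give the new edges the parameters $(-R,R,R)$, where $R$ is the sum of all the old $r_e$. This preserves planarity, and each circulation extends uniquely and keeps its sign.
\end{proof}

\begin{theorem}\label{planar}
On planar graphs of maximum degree at most $3$, the constant $DS_G(x^a)$, $|a|=|E|$, is $\sharpP$-hard to compute. It has no cancellation-free formula there unless the polynomial hierarchy collapses.
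\end{theorem}

\begin{proof}
Take the network $N$ of Lemma~\ref{network}, and let $\mu$ be its number of edges. We turn it into a graph $G$ with long pendant paths. In \eqref{random} these paths push the values $U_v$ at their roots towards $0$ or $1$, and the dominant orientations then reproduce the circulations of $N$.

\smallskip
\emph{The core.} Replace every edge $u\to v$ of $N$, with parameters $(l,m,r)$, by a path with six new vertices and the reference directions
$$
u\to q\to p\to s\leftarrow s'\leftarrow p'\leftarrow q'\leftarrow v.
$$
The resulting graph is the \emph{core}. It has $7\mu$ edges; let $h$ be its number of vertices. Define a vector $c$ on the core by
$$
c_q=c_p=c_{p'}=c_{q'}=1,\qquad c_s=l-m,\qquad c_{s'}=1-r+m,
$$
and, at a vertex $z$ of $N$, by
$$
c_z=\sum_{e\text{ leaves }z}(1-l_e)+\sum_{e\text{ enters }z}(1+r_e)\geq0.
$$
The entries of $c$ sum to $7\mu$.

\smallskip
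\emph{The tails.} A \emph{lower tail} of length $\lambda$ at $v$ is a pendant path with $\lambda$ new vertices, each with exponent $0$. By \eqref{cut}, in every flow it is directed away from $v$ and contributes $\lambda$ to the right side of \eqref{vertex} at $v$. An \emph{upper tail} is the same path with all exponents $1$. It is always directed towards $v$ and contributes $0$. We take these forced directions as the reference directions.

Let $M=1+\max(r_e-l_e)$, and let $L\geq7$ be chosen later. Attach lower tails of length $L$ at all $q,q'$, upper tails of length $L$ at all $p,p'$, and lower tails of length $M$ at all $s,s'$. For $v$ in the core, put $a_v=c_v+\lambda$ if $v$ has a lower tail of length $\lambda$, and $a_v=c_v$ otherwise. We obtain a simple planar graph $G$ of maximum degree $3$ and a nonnegative vector $a$ with $|a|=|E|$.

In \eqref{random}, integrate over the tails. A lower tail gives the factor $U_v^\lambda/\lambda!$, and an upper tail gives $(1-U_v)^\lambda/\lambda!$. Therefore
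\begin{equation}\label{weighted}
DS_G(x^a)=W\,\mathbb EX,\qquad W=\frac{n!}{(L+1)!^{4\mu}(M+1)!^{2\mu}}.
\end{equation}
Here $X=\sign(O_U)K_{O_U}(c)$ is computed in the core, and the $U_v$ are independent. Their densities on $[0,1]$ are $(L+1)y^L$ at $q,q'$, then $(L+1)(1-y)^L$ at $p,p'$, then $(M+1)y^M$ at $s,s'$, and $1$ at the vertices of $N$.

\smallskip
\emph{The main term.} Let $\Omega$ be the event that $U_p,U_{p'}<1/2<U_q,U_{q'}$ on all $\mu$ paths. Suppose that it holds, and consider a $c$-flow on $O_U$. At a vertex of degree $2$ with $c_v=1$, equation \eqref{vertex} says that one edge enters, one leaves, and their flows are equal. Since $q\to p$, we have $u\to q\to p\to s$ with a common flow $k$. Likewise $v\to q'\to p'\to s'$ with a common flow $k'$.

Adding the equations at $s$ and $s'$ gives $k+k'=r-l$. So $t=l+k=r-k'$ lies in $[l,r]$. The equation at $s$ says that the edge $ss'$ contributes $t-m$ there. This determines its flow, and it is directed $s'\to s$ exactly when $t\leq m$. The equations at the vertices of $N$ say that the numbers $t$ form a circulation. Conversely, each circulation $t$ defines in this way an orientation $O(t)$ of the core, with the same sign as $t$, and a $c$-flow on it. Hence
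$$
\mathbb E[X\one_\Omega]=\sum_t\sign(t)\prob\bigl(\Omega\text{ and }O_U=O(t)\bigr).
$$

Let $\Omega'$ be the event that $\Omega$ holds and all edges except the edges $ss'$ have their reference directions. Interchanging $(U_p,U_s)$ with $(U_{p'},U_{s'})$ on one path preserves both the distribution and $\Omega'$, and reverses just the edge $ss'$ of that path. So every probability in the last sum equals $\rho=2^{-\mu}\prob(\Omega')$, and
$$
\mathbb E[X\one_\Omega]=\rho Z(N)=\rho\Delta(F).
$$

To bound $\rho$ from below, put $\eta=1/(L+1)$. The event $\Omega'$ holds if
$$
U_s,U_{s'}<\eta<U_p,U_{p'}<\tfrac12<U_q,U_{q'}<1-\eta<U_z
$$
on all paths and for all vertices $z$ of $N$. The condition on one vertex has probability $\eta^{M+1}$, or $\eta$, or $(1-\eta)^{L+1}-2^{-L-1}\geq1/8\geq\eta$. Thus
$$
\rho\geq\rho_0:=2^{-\mu}(L+1)^{-(M+1)h}.
$$

\smallskip
\emph{The error.} The event $\Omega$ fails with probability at most $4\mu\,2^{-L-1}$, and $|X|\leq\|c\|^{7\mu}$ by \eqref{bound}. Choose the least $L\geq7$ for which
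$$
2\mu\,\|c\|^{7\mu}\,2^{-L}\leq\rho_0/4.
$$
The quantities $\mu,h,M,\|c\|$ are polynomially bounded and do not depend on $L$, so $L$ is polynomially bounded too. Now \eqref{weighted} gives
$$
|DS_G(x^a)-W\rho\,\Delta(F)|\leq W\rho_0/4.
$$
Lemma~\ref{collapse} applies with $T=W\rho_0/4$ and $\kappa=W\rho$.
\end{proof}

\begin{corollary}\label{first}
Assume that the polynomial hierarchy does not collapse. For a class $\mathcal G$ of graphs closed under topological minors, the following are equivalent:

{\rm(i)} the constants $DS_G(x^a)$, $|a|=|E|$, have a cancellation-free formula on $\mathcal G$;

{\rm(ii)} they are computable in polynomial time on $\mathcal G$;

{\rm(iii)} $\mathcal G$ has bounded treewidth.
\end{corollary}

\begin{proof}
Theorem~\ref{tw} shows that (iii) implies (ii), and (ii) clearly implies (i). By Robertson and Seymour \cite{RS}, the graphs excluding a fixed planar minor have bounded treewidth. So if (iii) fails, every planar graph is a minor of a member of $\mathcal G$. A minor of maximum degree at most $3$ is a topological minor. Hence $\mathcal G$ contains all the graphs of Theorem~\ref{planar}, and (i) fails.
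\end{proof}

\section{Path}

We now allow arbitrary degrees. Here a single component with two edges is enough to cause trouble. Denote by $G_m$ the disjoint union of $m$ edges and one path $P_3$ on three vertices.

\begin{lemma}\label{three}
Let $P_3$ have the edges $(1,2)$ and $(3,2)$. If $b_1,b_2,b_3<a_3$ and $|b|=|a|-2$, then
$$
D_{P_3}(a,b)=\#\{i:b_i<a_1\}-1.
$$
\end{lemma}

\begin{proof}
Use the first formula in \eqref{main}. The equation at vertex $3$ is solvable exactly when $\pi(3)>\pi(2)$. The equation at vertex $1$, together with the sign, gives the factor $\one[b_{\pi(1)}<a_1]-\one[\pi(1)<\pi(2)]$. The equation at vertex $2$ follows from the other two. There are three permutations with $\pi(3)>\pi(2)$, one for each value of $\pi(1)$, and only the identity has $\pi(1)<\pi(2)$.
\end{proof}

Recall that $\mathsf{C_=P}$ is the class of problems asking whether two $\sharpP$ functions are equal.

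\begin{theorem}\label{path}
Deciding whether $D_G(a,b)=0$ is $\mathsf{C_=P}$-complete, both on the graphs $G_m$ and on paths. On neither class does $D_G(a,b)$ have a cancellation-free formula, unless the polynomial hierarchy collapses.
\end{theorem}

\begin{proof}
Membership in $\mathsf{C_=P}$ follows from Theorem~\ref{flow}. For each of the two classes we construct from $F$, in polynomial time, an input with $D_G(a,b)=C\Delta(F)$, where $C$ is a positive integer. This gives hardness, and Lemma~\ref{collapse} with $T=1/4$ gives the last claim. The encoding by items and boxes is modelled on the classical reductions to number partition problems \cite[Section 4.2]{GJ}, which are also the starting point in \cite{IPP}.

\smallskip
\emph{Equations.} Regard the literals as unknowns in $\{0,1\}$, subject to $\xi_i+\neg\xi_i=1$. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, take three new unknowns in $\{0,1\}$ and the equations
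$$
\lambda_1+\lambda_2+\lambda_3+\sigma+\tau+\tau=3,\qquad\sigma+\tau+\theta=1.
$$
The solutions correspond bijectively to the assignments satisfying $F$. Next, for each occurrence $\omega$ of an unknown in these equations, introduce two \emph{bits} $z_\omega,\bar z_\omega\in\{0,1\}$. Write the equivalent system consisting of three families:

(I) $z_\omega+\bar z_\omega=1$ for each $\omega$;

(II) $\bar z_\omega+z_{\omega'}=1$, where $\omega'$ is the cyclically next occurrence of the same unknown;

(III) $\sum z_\omega=q$ and $\sum\bar z_\omega=p-q$ for each old equation with $p$ terms and right side $q$, the sums being over its terms.

Number the equations within each family by positive integers, all at most $\nu$. Each bit $z$ occurs in exactly one equation of each family. Denote their numbers by $i(z),j(z),k(z)$. The pair $(i(z),k(z))$ determines $z$. Let $B$ be the number of bits, and let $z_*$ be a bit which equals $\xi_1$ in all solutions.

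\smallskip
\emph{Items and boxes.} The items are the following $4B+1$ vectors in $\mathbb Z^4$; we call the last coordinate the \emph{level}.
\begin{center}
\begin{tabular}{lll}
owner & first three coordinates & levels\\ \hline
equation $i$ of (I) & $(i,0,0)$ & $0$ and $1$\\
equation $j$ of (II) & $(0,j,0)$ & $0$ and $1$\\
bit $z\neq z_*$ & $(-i(z),0,k(z))$ & $0$ and $1$\\
bit $z_*$ & $(-\nu-1,0,k(z_*))$ & $1$ and $3$\\
none (the extra item) & $(\nu+1,0,0)$ & $-1$
\end{tabular}
\end{center}
There are $2B-1$ boxes of size two and one of size three, each with a target:
\begin{itemize}
\item each bit $z\neq z_*$ has a box of size two with target $(-i(z),j(z),k(z),1)$;
\item equation $k$ of (III), with $p$ terms and right side $q$, has $p$ boxes of size two, $q$ of them with target $(0,0,k,2)$ and the others with target $(0,0,k,0)$;
\item the box of size three has target $(i(z_*)-\nu-1,j(z_*),k(z_*),3)$.
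\end{itemize}
A \emph{filling} distributes all items among the boxes so that each box has the prescribed size and its items sum to its target.

Consider the first three coordinates in a filling. The box of a bit $z$ must contain an item of $z$ and an item of equation $j(z)$ of (II). A box of equation $k$ must contain an item of some bit $z$ with $k(z)=k$. Its other item belongs to equation $i(z)$ of (I) if $z\neq z_*$, and is the extra item if $z=z_*$. By counting, the large box receives exactly one item of a bit. So one item of $z_*$ goes with the extra item and the other lies in the large box. The large box is then completed by items of the equations $i(z_*)$ of (I) and $j(z_*)$ of (II).

Thus every bit $z$ has exactly one item in a box of equation $k(z)$. Set $z=1$ if this is the higher of its two items, and $z=0$ otherwise. Comparing levels, we see that this box has target level $2z$, and that the items of (I) and (II) accompanying the two items of $z$ both have level $z$. Since each item and each box is used once, the bits satisfy (I)--(III). Conversely, each solution comes from exactly $C=\prod q!\,(p-q)!$ fillings, where the product is over the equations of (III). The levels in the large box are $1,1,1$ if $z_*=1$, and $3,0,0$ if $z_*=0$.

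\smallskip
\emph{Exponents.} Put $R=10(\nu+1)$ and $\phi(v)=v_1+v_2R+v_3R^2+v_4R^3$. Replace each item $v$ by the positive integer $2R^3+\phi(v)$, and let $b$ be the list of these integers. Replace the target $v$ of a box of size $d$ by $s=2dR^3+\phi(v)$. The first three coordinates of a target and of a sum of at most three items differ by less than $R$, so the fillings remain the same. For every item and target, $|\phi(v)-v_4R^3|<R^3/2$.

Let $G=G_{2B-1}$, with one component for each box. An edge with target $s$ gets the exponents $(s+1,0)$; its divided symmetrization is the sum of all monomials of degree $s$ in two variables. The component $P_3$, with target $s$, gets the exponents
$$
a_1=\tfrac52R^3,\qquad a_3=6R^3,\qquad a_2=s+2-a_1-a_3>0.
$$
All items are less than $a_3$, and an item is less than $a_1$ exactly when its level is at most $0$. By Lemma~\ref{three}, the large box has weight $(-1)^{z_*}$ in every filling. Now $DS_G(x^a)$ is the sum, over all distributions of the variables among the components, of the products of their divided symmetrizations. Taking the coefficient of $x^b$, we get $D_G(a,b)=C\Delta(F)$.

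\smallskip
\emph{Paths.} Join the components of $G_m$ into a path by inserting $m$ separating vertices. The reference directions of the new edges point away from the separators. Choose $A$ greater than all entries of $a$, give every separator the exponent $A+2$, and append $m$ entries $A$ to the end of $b$.

In a nonzero term of the first sum in \eqref{main}, inspect the vertices with the $m$ greatest values of $\pi$, in decreasing order. We claim that each is a separator whose two edges leave it with zero flow. If this holds for the vertices inspected before $v$, then all edges entering $v$ have zero flow. So \eqref{vertex} gives $a_v\geq A$, and $v$ is a separator. No two separators are adjacent, so both edges leave $v$, and $a_v-A=2$ forces zero flows. This proves the claim.

The new edges therefore affect neither the sign nor the equations at the old vertices. The coefficient for the path is $m!\,D_{G_m}(a,b)$.
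\end{proof}

\begin{corollary}\label{second}
Assume that the polynomial hierarchy does not collapse, and let $\mathcal G$ be a class of graphs closed under subgraphs. The coefficients $D_G(a,b)$ have a cancellation-free formula on $\mathcal G$ if and only if, for some $p$, every graph in $\mathcal G$ has maximum degree at most $1$ or has a vertex cover of size at most $p$.
\end{corollary}

\begin{proof}
Suppose that such a $p$ exists. Graphs with a small cover are handled by Theorem~\ref{cover}. For a single edge with exponents $\alpha,\beta$, the divided symmetrization is the sum of the monomials $x^iy^j$ with $i+j=\alpha+\beta-1$ and $i,j\geq\min(\alpha,\beta)$, times a sign depending only on $\alpha,\beta$. So for maximum degree at most $1$, the number $|D_G(a,b)|$ counts the distributions of the variables among the components which meet these conditions, with $b_j=a_v$ whenever $x_j$ is given to an isolated vertex $v$.

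Conversely, if there is a cancellation-free formula, then some $G_m$ is not in $\mathcal G$, by Theorem~\ref{path}. Let $G\in\mathcal G$ have a vertex of degree at least $2$. Delete this vertex and two of its neighbours. A maximal matching in the remaining graph has fewer than $m$ edges. Its vertices and the three deleted ones form a cover of $G$ of size at most $2m+1$.
\end{proof}

\begin{remark}
The reduction in Theorem~\ref{path} is exact, whereas the one in Theorem~\ref{planar} has a small error term. This is enough to exclude a cancellation-free formula, but we do not know whether the vanishing of $DS_G(x^a)$, $|a|=|E|$, is $\mathsf{C_=P}$-complete on planar graphs.
\end{remark}

\end{document}
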